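\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tv}{\tilde v}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\osc}{u_\eps^{osc}}
\newcommand{\kin}{u_\eps^{kin}}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Sharp Convergence Rate in the Incompressible Navier--Stokes Limit
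of the Relativistic Boltzmann Equation with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the $L^\infty$ convergence rate in the diffusion limit of the relativistic
Boltzmann equation for hard balls in $\R^3$. The initial fluctuation may be large and
ill-prepared, and the estimates hold as long as the Navier--Stokes solution is regular.
After the initial layer is subtracted, the error is
$O\big(\eps(1+t)^{-3/2}(1+\eps\sqrt t)^{-1}\big)$, where $\eps$ is the Knudsen number. It is
$O(\eps(1+t)^{-2})$ if the data carry no sound waves. Matching lower bounds show that these
rates cannot be improved. This removes the logarithmic losses and the smallness assumption
from a recent theorem of Li and Zhong, and gives the optimal decay in time. The upper bounds
are uniform in the speed of light $\cc\in[1,\infty]$, so the classical hard-sphere equation is
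included.
\end{abstract}

\tableofcontents

\section{Introduction}

The relativistic Boltzmann equation governs a dilute gas whose particles may move at speeds
comparable with the speed of light $\cc$. In the diffusive scaling it reads
\begin{equation}\label{rbe}
\partial_tF_\eps+\frac1\eps\tv\cdot\nabla_xF_\eps=\frac1{\eps^2}Q(F_\eps,F_\eps),\qquad
\tv=\frac{\cc v}{v_0},\quad v_0=\sqrt{\cc^2+|v|^2},
\end{equation}
with $x,v\in\R^3$ and Knudsen number $\eps\in(0,1]$. For hard balls,
\[
Q(F,H)=\frac12\int_{\R^3}\int_{\mathbb S^2}v_M\big(F(v')H(v_*')+F(v_*')H(v')
-F(v)H(v_*)-F(v_*)H(v)\big)\,d\omega\,dv_* .
\]
Collisions conserve momentum and energy, $\omega$ is the outgoing direction in the
center-of-momentum frame, and
\begin{equation}\label{moller}
v_M=\frac{\cc\,\mathsf g\sqrt{\mathsf s}}{4v_0v_{*0}}
=\frac12\Big(|\tv-\tv_*|^2-\frac{|\tv\times\tv_*|^2}{\cc^2}\Big)^{1/2},\qquad
\mathsf s=\mathsf g^2+4\cc^2=2(v_0v_{*0}-v\cdot v_*+\cc^2).
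\end{equation}
The kinetic energy is $w(v)=\cc(v_0-\cc)$. We allow $\cc=\infty$, in which case $\tv=v$,
$w=|v|^2/2$, $v_M=|v-v_*|/2$, and \eqref{rbe} is the classical hard-sphere equation.

For fixed $\eps$, solutions near a relativistic Maxwellian were constructed in
\cite{GS,Strain}. Euler limits are treated in \cite{SS,YY,WX}, and estimates that are uniform
for large $\cc$ can be found in \cite{WX,COWX}.

The Navier--Stokes limit of the classical equation has been studied for weak solutions
\cite{BGL,GSR}, by asymptotic expansions \cite{Guo}, and by spectral analysis, beginning with
Bardos and Ukai \cite{BU}. Gallagher and Tristani \cite{GT} removed the smallness of the data
and pointed out a rate $\eps^{1/2}$ for smooth data; see also \cite{CGT}. Gervais and Lods
\cite{GL} developed an abstract version of this theory. In its recent extension by Gervais
\cite{Ger}, the error after subtraction of the initial layers is $O(\eps)$ in $L^\infty_tH^s_x$
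if the data have no acoustic part, and $O(\eps^{1/2})$ otherwise. For kinetic equations with
self-consistent fields we refer to \cite{LYZ,YZ}. The closest work to ours is that of Li and
Zhong \cite{LZ} on \eqref{rbe}. In the notation introduced below, for data of sufficiently small
size $\delta_0$, their Theorem 1.2 states that
\begin{equation}\label{LZ}
\|f_\eps(t)-u(t)\|_{L^\infty}\le C\delta_0\Big(\eps|\ln\eps|^2(1+t)^{-\frac34}
+\Big(1+\frac t\eps\Big)^{-1}\Big),
\end{equation}
with the bound $C\delta_0\eps|\ln\eps|(1+t)^{-3/4}$ for well-prepared data. Our purpose is to find
the exact rate, in both $\eps$ and $t$, without any smallness of the data.

We normalize the temperature to one (other values correspond to a rescaling of $v$ and $\cc$)
and put $M=e^{-w}/\int e^{-w}dv$ and $F_\eps=M+\eps\sqrt Mf_\eps$. Then
\begin{equation}\label{eq}
\partial_tf_\eps+\frac1\eps\tv\cdot\nabla_xf_\eps-\frac1{\eps^2}Lf_\eps
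=\frac1\eps\Gamma(f_\eps,f_\eps),\qquad f_\eps(0)=f_0,
\end{equation}
where $\Gamma(f,h)=M^{-1/2}Q(\sqrt Mf,\sqrt Mh)$ and $Lf=2\Gamma(\sqrt M,f)=Kf-\nu f$, with
$\nu(v)=\iint v_MM(v_*)\,d\omega\,dv_*$. Write $\langle\phi\rangle=\int\phi M\,dv$ and
\[
b=\langle v_1^2\rangle^{-1/2},\qquad \gamma=\big\langle(w-\langle w\rangle)^2\big\rangle^{1/2},
\qquad a=b/\gamma,\qquad \sigma=\sqrt{a^2+b^2}.
\]
The null space $N_0$ of $L$ has the orthonormal basis $\chi_0=\sqrt M$,
$\chi'=(\chi_1,\chi_2,\chi_3)=bv\sqrt M$, $\chi_4=\gamma^{-1}(w-\langle w\rangle)\sqrt M$.
Let $P_0$ be the orthogonal projection of $L^2(\R^3_v)$ onto $N_0$ and $P_1=1-P_0$. We replace
$\chi_0,\chi_4$ by
\[
E_0=\sigma^{-1}(-a\chi_0+b\chi_4),\qquad E_*=\sigma^{-1}(b\chi_0+a\chi_4).
\]
For an $N_0$-valued function $U=\theta E_0+\pp E_*+m\cdot\chi'$ of $x$, define its
incompressible part, its acoustic part and the acoustic operator by
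\[
\Pi_0U=\theta E_0+\mathbb Pm\cdot\chi',\qquad \Pi U=U-\Pi_0U,\qquad
\cA U=\sigma\big((\dv m)E_*+\nabla\pp\cdot\chi'\big),
\]
where $\mathbb P$ is the Leray projection. Let $\kappa_0,\kappa_1,\kappa_*$ be the values of
$-(L^{-1}P_1\tv_1E,\tv_1E)$ at $E=E_0$, $\chi_2$, $(E_*+\chi_1)/\sqrt2$, respectively. The
limit of $f_\eps$ is $u=\theta E_0+m\cdot\chi'$, where $(m,\theta)$ solves the incompressible
Navier--Stokes (iNS) system
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_tm-\kappa_1\Delta m+b\,\mathbb P\dv(m\otimes m)=0,\qquad\dv m=0,\\
&\partial_t\theta-\kappa_0\Delta\theta+b\dv(\theta m)=0,\qquad u(0)=\Pi_0P_0f_0 .
\end{aligned}\right.
\end{equation}
The initial layer has an acoustic and a kinetic component:
\[
A_0=\Pi P_0f_0,\qquad \osc=e^{-t\cA/\eps+\kappa_*t\Delta}A_0,\qquad
\kin=e^{tL/\eps^2}P_1f_0 .
\]
The data are \emph{well-prepared} if $A_0=0$ and $P_1f_0=0$. In general we set
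\[
\cR_\eps=f_\eps-u-\osc-\kin .
\]

\medskip\noindent\textbf{Notations.}
The inner product and norm of $L^2(\R^3_v)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and
$\|h\|_\pm=\|\nu^{\pm1/2}h\|$. The spaces $L^p$, $W^{k,p}$, $H^k$ consist of functions of $x$ with
values in $L^2(\R^3_v)$. A subscript $\pm$ means that $\|\cdot\|_\pm$ is used in $v$. We put
$L^{2,1}=L^2_v(L^1_x)$, and $\hat h$ is the unitary Fourier transform in $x$. All spatial
derivatives are in $x$. The data are real, and
\[
d_0=\|f_0\|_{H^4}+\|f_0\|_{L^{2,1}} .
\]
Unless stated otherwise, constants do not depend on $\eps$, $t$ or $\cc$.

\begin{thm}\label{thm1}
For every $R\ge1$ there are $\eta,C>0$, depending only on $R$, with the following property. Let
$\cc\in[1,\infty]$, $\eps\in(0,1]$ and $T\in(0,\infty]$. Assume that \eqref{ns} has a solution
$u\in C([0,T);H^4)$ and that
\begin{equation}\label{hyp}
d_0\le R,\qquad \int_0^T\|u(t)\|_{L^\infty}^2dt\le R,\qquad \eps d_0\le\eta .
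\end{equation}
Then \eqref{eq} has a unique solution $f_\eps\in C([0,T);H^4)\cap L^2_{loc}([0,T);H^4_+)$, and
$\|f_\eps(t)\|_{H^4}\le Cd_0(1+t)^{-3/4}$.
\end{thm}

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1} the following hold for $0\le t<T$, with $C=C(R)$.

{\rm(1)} For general data,
\begin{equation}\label{main1}
\|\cR_\eps(t)\|_{L^\infty}\le\frac{Cd_0\,\eps}{(1+t)^{3/2}(1+\eps\sqrt t)} .
\end{equation}

{\rm(2)} If $A_0=0$, then $\|\cR_\eps(t)\|_{L^\infty}\le Cd_0\,\eps(1+t)^{-2}$. In particular, for
well-prepared data,
\begin{equation}\label{main2}
\|f_\eps(t)-u(t)\|_{L^\infty}\le Cd_0\,\eps(1+t)^{-2}.
\end{equation}

{\rm(3)} If $P_0f_0\in W^{3,1}$, then
\begin{equation}\label{main3}
\|f_\eps(t)-u(t)\|_{L^\infty}\le
\frac{C(d_0+\|P_0f_0\|_{W^{3,1}})\,\eps}{(\eps+t)(1+t)^{1/2}(1+\eps\sqrt t)} .
\end{equation}
\end{thm}

These bounds are attained in each of the regimes $t\ll1$, $1\ll t\ll\eps^{-2}$ and
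$t\gg\eps^{-2}$. Write $A_0=\pp_0E_*+\mm_0\cdot\chi'$ and let $e_0=\pp_0^2+|\mm_0|^2\in L^1(\R^3_x)$.

\begin{thm}\label{thm3}
Let \eqref{hyp} hold with $T=\infty$. Below, $c_0,t_0,\eps_0>0$ may depend on $f_0$, $R$ and $\cc$,
but not on $\eps$ or $t$. The lower bounds in {\rm(1)--(3)} also hold with $\cR_\eps$ in place of
$f_\eps-u$.

{\rm(1)} We have
\begin{equation}\label{asym}
\Big\|(f_\eps-u,E_0)+\frac{a\eps}{2\sigma}e^{\kappa_0t\Delta}e_0\Big\|_{L^\infty_x}
\le Cd_0\big(\eps(1+t)^{-2}+\eps^{3/2}(1+t)^{-5/4}\big).
\end{equation}
Whenever $A_0\ne0$, it follows that $\|f_\eps(t)-u(t)\|_{L^\infty}\ge c_0\eps t^{-3/2}$ for
$t_0\le t\le c_0\eps^{-2}$.

{\rm(2)} If $\mathbf j=\int|\xi|^{-2}\hat\pp_0\overline{\hat\mm_0}\,d\xi\neq0$, then
$\liminf_{t\to\infty}t^2\|f_\eps(t)-u(t)\|_{L^\infty}\ge c_0$ for $\eps\le\eps_0$.

{\rm(3)} If $\Theta=\int(f_0,E_0)\,dx\ne0$, then
$\sup_{t\le s\le2t}\|f_\eps(s)-u(s)\|_{L^\infty}\ge c_0\eps t^{-2}$ for $t\ge t_0$.

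{\rm(4)} If $f_0=e^{-|x|^2/4}E_*$, then $\|f_\eps(t)-u(t)\|_{L^\infty}\ge c_0\eps/(\eps+t)$ for
$\eps,t\le\eps_0$.
\end{thm}

Part (3) applies to well-prepared data, so \eqref{main2} is sharp. An example for (2) is
$f_0=\partial_1\phi\,E_*+\nabla\phi\cdot\chi'$ with $0\ne\phi\in C_c^\infty(\R^3)$.

\begin{remark}
The condition on $u$ holds, for some $R$, on every compact subinterval of the lifespan of an $H^4$
solution. It holds with $T=\infty$ for every global $H^4$ solution: the energy inequality makes
$\|u\|_{L^2}\|\nabla u\|_{L^2}$ small at some time, and the small-data theory applies from then
on. If $d_0$ is below an absolute constant, \eqref{hyp} holds with $R=1$, $T=\infty$ and every
$\eps\in(0,1]$. This covers the data of \cite[Theorem 1.2]{LZ}, which are small in $L^{2,1}$ and in
the stronger norm $\sup_v(1+|v|)^3\|f_0\|_{H^4_x}$.
\end{remark}

\begin{remark}
The $W^{3,1}$ norm in \eqref{main3} is only used to bound the linear wave $\osc$. It also enters
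the proof of \eqref{LZ}, through \cite[Lemma 3.6]{LZ}, although it is not listed among the
hypotheses there. Some such condition is needed. Take $f_0=\delta\pp_0E_*$ with
\[
\pp_0=\lambda^{-2}h^{-1}\varphi\big((|x|-\lambda)/h\big),\qquad h=\lambda^{-2/9},\quad\lambda\ge2,
\]
where $\varphi\in C_c^\infty(-1,1)$, $\varphi(0)=0$, $\varphi'(0)=1$. Then $u=0$ and $\pp_0$ is
bounded in $L^1\cap H^4$ uniformly in $\lambda$. By \eqref{main1}, as $\eps\to0$ the value of
$(f_\eps,E_*)$ at $t=\lambda\eps/\sigma$, $x=0$ tends to
$\delta\,\partial_r(r\pp_0)|_{r=\lambda}=\delta\lambda^{-5/9}$. This is not $O(\lambda^{-1})$.
\end{remark}

\begin{remark}
As in \cite{LZ}, $b=(\tv_1\chi_0,\chi_1)$ and $a=(\tv_1\chi_1,\chi_4)$, and \eqref{ns} is the system
of that paper with $q=b\theta/\sigma$. The closed forms printed there for these inner products
differ from the values computed in Section \ref{s51}. In particular the sound speed $\sigma$ stays
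bounded, and $\sigma^2=5/3$ for $\cc=\infty$. We use no estimate from \cite{LZ}.
\end{remark}

We now describe the proof. A weighted energy estimate gives the decay of $f_\eps$ for as long as
$P_0f_\eps$ is bounded in $L^2_tL^\infty_x$. It combines a Kawashima-type functional
\cite{Kaw,Duan} with Schonbek's Fourier splitting \cite{Sch}. An exact Chapman--Enskog identity then
shows that $P_0f_\eps$ solves a five-component fluid system up to an error $\eps(1+t)^{-2}$.
Spectral expansions are not needed.

Instead of estimating the quadratic terms of this system together, we separate them by type.
Nonresonant terms are removed by integration by parts in time, as in the theory of fast singular
limits \cite{Scho}. Two sound waves act on the incompressible modes only through a time derivative.
This structure is known from the low Mach number limit \cite{LM}, where Cheng \cite{Cheng} used it
to get a rate $O(\eps)$ for the slow part on bounded time intervals. Here its boundary term at $t=0$
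is the correction in \eqref{asym}, and this is why ill-prepared data have the slower decay
$t^{-3/2}$. The remaining terms are resonant and feed the sound waves. For them we share the
dispersion between the propagator and the source, which leads to the integral
\[
\int_0^t\Big(\frac\eps{t-s}\Big)^{7/8}\Big(\frac\eps s\Big)^{1/8}ds=C\eps .
\]
Neither exponent equals one, so no logarithm occurs.

Section \ref{s2} contains the linear estimates and Section \ref{s3} the fluid approximation. The
theorems are proved in Section \ref{s4}. The appendix computes the coefficients and proves the
bounds on the collision operator uniformly in $\cc$.

\section{Linear analysis}\label{s2}

The first two lemmas are proved in the appendix. We write $X\sim Y$ if $C^{-1}Y\le X\le CY$.

\begin{lem}\label{Lcoll}
Uniformly in $\cc\in[1,\infty]$, we have $\nu\sim1+|\tv|$ and, for some $\mu>0$,
\begin{equation}\label{coll}
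-(Lf,f)\ge\mu\|P_1f\|_+^2,\qquad
\|\Gamma(f,h)\|_-\le C\big(\|f\|\|h\|_++\|f\|_+\|h\|\big).
\end{equation}
\end{lem}

Thus $L$ and $\tv_k$ are bounded from $\|\cdot\|_+$ to $\|\cdot\|_-$, and $L^{-1}P_1$ is bounded in
the opposite direction. Moreover $-(L^{-1}h,h)\sim\|h\|_-^2$ for $h\perp N_0$. On $N_0$ the three
norms are equivalent, and $P_0\Gamma=0$. For $\omega\in\mathbb S^2$ define on $N_0$
\[
\bA(\omega)=P_0(\tv\cdot\omega),\qquad J(\omega)=P_1(\tv\cdot\omega),\qquad
\bD(\omega)=-J^*L^{-1}J .
\]
We also set $\cJ_k=P_0\tv_kL^{-1}P_1$ and $Z_k(U,U')=\cJ_k\Gamma(U,U')$ for $k=1,2,3$. Each $Z_k$ is
a bounded symmetric bilinear map from $N_0\times N_0$ to $N_0$.

\begin{lem}\label{Lcoef}
Let $U=\theta E_0+\pp E_*+m\cdot\chi'$. Uniformly in $\cc\in[1,\infty]$:

{\rm(1)} $a,b\sim1$ and $\bA(\omega)U=\sigma\big((\omega\cdot m)E_*+\pp\,\omega\cdot\chi'\big)$.

{\rm(2)} $\|JE_0\|_-\sim1$ and $\|J(m\cdot\chi')\|_-\sim|m|$.

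{\rm(3)} There is a quadratic form $\Lambda$ on $N_0$ such that
\begin{equation}\label{Z}
(Z_k(U,U),E_0)=-(b\theta+a\pp)m_k,\qquad (Z_k(U,U),\chi_l)=-b\,m_km_l+\delta_{kl}\Lambda(U),
\quad l=1,2,3.
\end{equation}
\end{lem}

From now on $\omega=\xi/|\xi|$, and a matrix function of $\omega$ is identified with the
corresponding Fourier multiplier. By (1), $\cA=P_0\tv\cdot\nabla$ has symbol $\ii|\xi|\bA$. The
eigenvalues of $\bA$ are $\sigma_0=0$ and $\sigma_\pm=\pm\sigma$. The eigenprojections are $\Pi_0$
and the projections $\Pi_\pm$ onto $(E_*\pm\omega\cdot\chi')/\sqrt2$. They are smooth in $\omega$, and
$\Pi=\Pi_++\Pi_-$. Put $\bar\bD=\sum_j\Pi_j\bD\Pi_j$. Since $L$ commutes with orthogonal
transformations of $v$, the matrix $\bar\bD$ equals $\kappa_0$ on $E_0$, $\kappa_1$ on
$\{m\cdot\chi':m\perp\omega\}$, and $\kappa_*$ on the range of $\Pi$. The function
$J(\theta E_0+\pp E_*)$ is odd in $v$ and $J(m\cdot\chi')$ is even. Hence (2) gives
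$\kappa_0,\kappa_1,\kappa_*\sim1$.

\begin{lem}\label{Lhypo}
Let $\partial_tf+\eps^{-1}\tv\cdot\nabla f-\eps^{-2}Lf=\eps^{-1}G$ with $P_0G=0$, and put
$\rho(\xi)=|\xi|^2/(1+\eps^2|\xi|^2)$. There is a quadratic form
$\mathcal E(t,\xi)\sim\|\hat f(t,\xi)\|^2$ such that
\begin{equation}\label{hypo}
\partial_t\mathcal E+C^{-1}\big(\rho\|\hat f\|^2+\eps^{-2}\|P_1\hat f\|_+^2\big)\le C\|\hat G\|_-^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $P_0\hat f=U=\theta E_0+\pp E_*+m\cdot\chi'$ and $P_1\hat f=g$. By \eqref{coll},
\begin{equation}\label{basic}
\partial_t\|\hat f\|^2+\mu\eps^{-2}\|g\|_+^2\le C\|\hat G\|_-^2 .
\end{equation}
The two components satisfy
\[
\eps\partial_tU=-\ii|\xi|(\bA U+J^*g),\qquad
\eps\partial_tg=-\ii|\xi|\big(JU+P_1(\tv\cdot\omega)g\big)+\eps^{-1}Lg+\hat G .
\]
For $\mathcal K=\re(g,\ii JU)+\delta\re\big(\omega\cdot m\,\overline{\ii\pp}\big)$ we obtain
\[
\eps\partial_t\mathcal K+|\xi|\big(\|JU\|^2+\delta\sigma|\pp|^2-\delta\sigma|\omega\cdot m|^2\big)
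\le C\big(|\xi|\|g\|+\eps^{-1}\|g\|_++\|\hat G\|_-\big)\|\hat f\| .
\]
By parity and Lemma \ref{Lcoef}(2),
$\|JU\|^2\ge C^{-1}|m|^2+\delta^2(C^{-1}|\theta|^2-C|\pp|^2)$ for $0<\delta\le1$. So for a small fixed
$\delta$ the bracket on the left is at least $C^{-1}\|U\|^2$. Multiply by
$|\xi|/(1+\eps^2|\xi|^2)\le\rho^{1/2}$, and use $\rho\le\eps^{-2}$ and Young's inequality. This gives
\[
\frac{\eps|\xi|}{1+\eps^2|\xi|^2}\partial_t\mathcal K+C^{-1}\rho\|\hat f\|^2
\le C\big(\eps^{-2}\|g\|_+^2+\|\hat G\|_-^2\big).
\]
Adding a small multiple of this inequality to \eqref{basic} proves the lemma.
\end{proof}

\section{Fluid approximation}\label{s3}

Put $\tau=1+t$ and $\tau_s=1+s$. Let $t_*=0$ if $t\le2$, and $t_*=t/2$ if $t>2$. We measure a
function at time $t$ on the diffusive length scale:
\[
[h]_{k,p}=\|h(\sqrt\tau\,\cdot)\|_{W^{k,p}},\qquad [h]_k=[h]_{k,2},\qquad
[h]_{k,\pm}=\|h(\sqrt\tau\,\cdot)\|_{H^k_\pm}.
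\]
Inside a time integral these norms are taken at the time of integration. The norms at times
$s\in[t_*,t]$ are uniformly equivalent. The Sobolev, Gagliardo--Nirenberg and product inequalities
hold for them with constants independent of $t$, and
\begin{gather*}
[h]_k^2\sim\tau^{-\frac32}\int(1+\tau|\xi|^2)^k\|\hat h\|^2d\xi,\qquad
[\nabla h]_{k-1,p}\le C\tau^{-\frac12}[h]_{k,p},\\
\|h\|_{L^p}=\tau^{\frac3{2p}}[h]_{0,p},\qquad \|h\|_{L^\infty}\le C[h]_2,\qquad
\|Z(U,U')\|_{L^1}\le C\tau^{\frac32}[U]_0[U']_0 .
\end{gather*}

\subsection{Semigroup of the linear fluid system}

On $N_0$-valued functions let
\[
\mathcal L=\eps^{-1}\cA+|\nabla|^2\bar\bD,\qquad S(t)=e^{-t\mathcal L},\qquad V(t)=S(t)\Pi_0,
\qquad \cB(U,U')=\int_0^tS(t-s)\dv Z(U,U')\,ds .
\]
The symbol of $S(t)$ has norm at most $e^{-\kappa|\xi|^2t}$, where
$\kappa=\min\{\kappa_0,\kappa_1,\kappa_*\}$. With $U_0=P_0f_0$ we have $\osc=S(t)\Pi U_0$. By
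\eqref{Z}, the system \eqref{ns} takes the form
\begin{equation}\label{nsmild}
u=V(t)U_0+\Pi_0\cB(u,u).
\end{equation}

\begin{lem}\label{Lduh}
Let $j\in\{0,1\}$.

{\rm(1)} $[S(t)h]_2\le C\tau^{-\frac{3+j}2}\big(\|h\|_{H^2}+\sup_\xi|\xi|^{-j}\|\hat h\|\big)$.

{\rm(2)} If $\int_0^{t_*}\|\hat F(s,\xi)\|ds\le\beta|\xi|^j(1+\tau|\xi|^2)$ for all $\xi$, then
$\big[\int_0^{t_*}S(t-s)F\,ds\big]_2\le C\beta\tau^{-\frac{3+j}2}$.

{\rm(3)} $\big[\int_{t_*}^tS(t-s)F\,ds\big]_2\le
C\min\big\{\int_{t_*}^t[F]_2\,ds,\ \big(\int_{t_*}^t[\,|\nabla|^{-1}F]_2^2\,ds\big)^{1/2}\big\}$.
\end{lem}

\begin{proof}
For $t\le2$, (1) is immediate and (2) is empty. For $t>2$ both follow from
\[
\tau^{-\frac32}\int(1+\tau|\xi|^2)^4|\xi|^{2j}e^{-\kappa|\xi|^2t}d\xi\le C\tau^{-3-j}.
\]
The first bound in (3) is Minkowski's inequality. The second follows from the Cauchy--Schwarz
inequality in $s$, because $\int_0^\infty|\xi|^2e^{-2\kappa|\xi|^2s}ds=1/(2\kappa)$.
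\end{proof}

\begin{lem}\label{Lbil}
Let $[U_i]_2\le\alpha_i\tau^{-3/2}$ on $[0,T_1]$ for $i=1,2$. Then
$[\cB(U_1,U_2)]_2\le C\alpha_1\alpha_2\tau^{-2}$. If $W\in C([0,T_1];H^2)$ solves
$W=U_1+\mathsf P\cB(W,U_2)$ with $\mathsf P\in\{\Pi_0,\Pi\}$, then
\[
[W]_2\le C(\alpha_2)\alpha_1\tau^{-3/2},\qquad [W-U_1]_2\le C(\alpha_2)\alpha_1\tau^{-2}.
\]
\end{lem}

\begin{proof}
For any $W$ put $y(t)=\tau^{3/2}[W(t)]_2$. Then $\|Z(W,U_2)\|_{L^1}\le C\alpha_2\tau^{-3/2}y$ and
$[Z(W,U_2)]_2\le C\alpha_2\tau^{-3}y$. Lemma \ref{Lduh}(2),(3), with $j=1$, and the Cauchy--Schwarz
inequality give
\[
[\cB(W,U_2)]_2\le C\alpha_2\tau^{-2}\Big(\int_0^t\tau_s^{-3/2}y^2ds\Big)^{1/2}.
\]
Taking $W=U_1$ proves the first claim. For a solution of the equation we get
$y^2\le2\alpha_1^2+C\alpha_2^2\int_0^t\tau_s^{-3/2}y^2ds$, and Gronwall's lemma applies.
\end{proof}

\begin{lem}\label{Ldisp}
Let $h$ be $N_0$-valued. For $t_*\le s<t$,
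\begin{align}
[S(t-s)\Pi h]_{0,4}&\le C\Big(\frac{\eps\sqrt\tau}{t-s}\Big)^{1/2}[h]_{2,4/3},\label{d1}\\
\|S(t-s)\Pi h\|_{L^\infty}&\le C\Big(\frac{\eps\sqrt\tau}{t-s}\Big)^{7/8}[h]_{2,16/15}.\label{d2}
\end{align}
For $t>0$ and $j\in\{0,1\}$,
\begin{gather}
\|\nabla^jS(t)\Pi h\|_{L^4}\le C\eps^{\frac12}t^{-\frac{11}8-\frac j2}\|h\|_{L^1},\qquad
\|\nabla^jS(t)\Pi h\|_{L^\infty}\le C\eps t^{-2-\frac j2}\|h\|_{L^1},\label{d3}\\
\|S(t)\Pi h\|_{L^\infty}\le C\eps t^{-1}\|h\|_{W^{3,1}}.\label{d4}
\end{gather}
For every ball $B_r\subset\R^3$ of radius $r$,
\begin{equation}\label{d5}
\int_\R\|e^{-t\cA/\eps}\Pi h\|_{L^2(B_r)}^2dt\le C\eps r\|h\|_{L^2}^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $S(t)\Pi=\sum_\pm e^{\mp\ii\sigma t|\nabla|/\eps+\kappa_*t\Delta}\Pi_\pm$. Let $\Delta_k$,
$k\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks. We use the standard dispersive estimate
$\|e^{\ii\lambda|\nabla|}\Delta_kh\|_{L^\infty}\le C4^k|\lambda|^{-1}\|h\|_{L^1}$. On frequencies of size
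$2^k$, a smooth multiplier of degree zero has $L^p$ norm at most $C$, and $e^{t\Delta}$ has $L^p$ norm
at most $Ce^{-4^kt/C}$; see \cite[Chapters 2 and 8]{BCD}. Interpolation with $L^2$ gives
\[
\|\Delta_kS(t)\Pi h\|_{L^p}\le C(4^k\eps/t)^{1-\frac2p}e^{-4^kt/C}\|\Delta_kh\|_{L^{p'}},
\qquad 2\le p\le\infty .
\]
Now $\|\Delta_kh\|_{L^{p'}}\le C\tau^{3/(2p')}\min\{1,(4^k\tau)^{-1}\}[h]_{2,p'}$. Summation in $k$ with
$p=4$ gives \eqref{d1}. For \eqref{d2} take $p=16$ and use Bernstein's inequality
$\|\Delta_k\cdot\|_{L^\infty}\le C2^{3k/16}\|\Delta_k\cdot\|_{L^{16}}$. The series converges because
$\frac74+\frac3{16}<2$. For \eqref{d3} use $\|\Delta_kh\|_{L^{p'}}\le C2^{3k/p}\|h\|_{L^1}$ with
$p=4,\infty$. For \eqref{d4} use $\sum_k4^k\|\Delta_kh\|_{L^1}\le C\|h\|_{W^{3,1}}$. Finally,
\eqref{d5} follows by scaling from the local energy estimate
$\int_\R\|e^{\ii\lambda|\nabla|}h\|_{L^2(B_1)}^2d\lambda\le C\|h\|_{L^2}^2$ of \cite[Lemma 2.2]{SmSo}.
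\end{proof}

\subsection{Fluid approximation of the kinetic equation}

Let $f=f_\eps$ solve \eqref{eq}. For the rest of the paper we write
\[
U=P_0f,\quad g=P_1f,\quad I=\Pi_0U,\quad A=\Pi U,\quad \Phi=P_0(\tv g),\quad
\Gamma_1=\Gamma(g,2U+g),
\]
so that $\Gamma(f,f)=\Gamma(U,U)+\Gamma_1$. The conservation laws are
\begin{equation}\label{cons}
\eps\partial_tU+\cA U=-\dv\Phi,\qquad \|\Phi\|\le C\|g\| .
\end{equation}

\begin{lem}\label{Lfluid}
We have
\begin{equation}\label{fluid}
U=S(t)U_0+\cB(U,U)+\rr,\qquad \rr=S(t)Y(0)-Y(t)+\int_0^tS(t-s)F\,ds,
\end{equation}
where $\|\hat Y\|\le C\eps|\xi|\|\hat f\|$ and
$\|\hat F\|\le C|\xi|\big(\|\hat\Gamma_1\|_-+|\xi|\|\hat g\|_++\eps|\xi|^2\|\hat f\|\big)$.
\end{lem}

\begin{proof}
The microscopic part of \eqref{eq} gives
$\eps^{-1}\Phi=\cJ\big(\eps\partial_tg+\tv\cdot\nabla U+\tv\cdot\nabla g-\Gamma(f,f)\big)$. Inserting
this in \eqref{cons} and setting $Y_1=\eps\dv\cJ g$, we find
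\[
\partial_t(U+Y_1)+\eps^{-1}\cA U+|\nabla|^2\bD U=\dv Z(U,U)+\dv\cJ(\Gamma_1-\tv\cdot\nabla g).
\]
To replace $\bD$ by $\bar\bD$, let
\[
\mathbb N=\sum_{j\ne k}\frac{\Pi_j\bD\Pi_k}{\ii(\sigma_j-\sigma_k)},\qquad
Y_2=\eps|\nabla|\mathbb NU .
\]
Then $\ii(\bA\mathbb N-\mathbb N\bA)=\bD-\bar\bD$, and \eqref{cons} yields
\[
\partial_tY_2+\eps^{-1}\cA Y_2=|\nabla|^2(\bD-\bar\bD)U-|\nabla|\mathbb N\dv\Phi .
\]
Hence $Y=Y_1+Y_2$ satisfies $(\partial_t+\mathcal L)(U+Y)=\dv Z(U,U)+F$ with
\[
F=\dv\cJ(\Gamma_1-\tv\cdot\nabla g)-|\nabla|\mathbb N\dv\Phi+\cA\dv\cJ g+|\nabla|^2\bar\bD Y .
\]
Duhamel's formula gives \eqref{fluid}. The bounds follow from Lemma \ref{Lcoll}.
\end{proof}

\section{Diffusion Limit and Optimal Convergence Rate}\label{s4}

Throughout this section \eqref{hyp} is assumed, and $X\ls Y$ means $X\le C(R)Y$. We often use
$d_0^2\ls d_0$.

\subsection{Existence and uniform estimates}

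On a time interval of length at most $\eps^2$ let
$\|f\|_*=\sup_t\|f\|_{H^4}+\eps^{-1}\|f\|_{L^2_tH^4_+}$. By \eqref{basic}, the solution of the linear
equation in Lemma \ref{Lhypo} satisfies $\|f\|_*\le C(\|f(0)\|_{H^4}+\|G\|_{L^2_tH^4_-})$. By
\eqref{coll}, $\|\Gamma(f,h)\|_{L^2_tH^4_-}\le C\eps\|f\|_*\|h\|_*$. The contraction principle therefore
shows that the solution of \eqref{eq} exists, is unique, and can be continued as long as
$\eps\|f(t)\|_{H^4}$ is below an absolute constant.

Lemma \ref{Lduh}(1) gives $\int_0^\infty\|\osc\|_{L^\infty}^2dt\le C_0d_0^2$ with $C_0$ absolute. Let
$\delta_1>0$ be a small absolute constant. Until the end of the proof of Theorem \ref{thm1} we work
on an interval $[0,T_1]\subset[0,T)$ on which the solution exists and
\begin{equation}\label{boot}
\eps[f(t)]_4\le\delta_1,\qquad \int_0^{T_1}\|U\|_{L^\infty}^2dt\le3R+3C_0R^2+1 .
\end{equation}

\begin{lem}\label{Lunif}
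For $t\le T_1$ and $\xi\in\R^3$,
\begin{gather}
[f]_4+[u]_4\ls d_0\tau^{-3/2},\qquad \int_{t_*}^t[g]_{4,+}^2ds\ls d_0^2\eps^2\tau^{-3},\label{u1}\\
\|\hat f(t,\xi)\|^2+\eps^{-2}\int_0^t\|\hat g(s,\xi)\|_+^2ds\ls d_0^2 .\label{u2}
\end{gather}
Moreover,
\begin{equation}\label{u3}
\int_{t_*}^t[g]_{4,+}ds\ls d_0\eps\tau^{-1},\qquad
\int_0^{T_1}\tau_s^{1/2}[g]_{4,+}ds+\Big(\int_0^{T_1}\tau_s^{1/2}[g]_{4,+}^2ds\Big)^{1/2}\ls d_0\eps .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{coll}, pointwise in $x$ we have $\|\Gamma(U,U)\|_-\le C\|U\|^2$ and
$\|\Gamma_1\|_-\le C\|f\|\|g\|_+$. Moser's inequality (recall $\dim N_0=5$) and the algebra property of
$H^4$ give
\begin{equation}\label{tame}
[\Gamma(U,U)]_{4,-}\le C\|U\|_{L^\infty}[U]_4,\qquad [\Gamma_1]_{4,-}\le C[f]_4[g]_{4,+}.
\end{equation}
We use \eqref{hypo} with $G=\Gamma(f,f)$ in three ways.

First integrate it in $\xi$. The contribution of $\Gamma_1$ is at most
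$C\delta_1^2\eps^{-2}\|g\|_{L^2_+}^2$ and is absorbed on the left. Gronwall's lemma and \eqref{boot} give
\begin{equation}\label{L2}
\|f(t)\|_{L^2}^2+\eps^{-2}\int_0^t\|g\|_{L^2_+}^2ds\ls d_0^2 .
\end{equation}

Next let $X(t)$ be $d_0^2$ plus the supremum of the left side of \eqref{u2} over all $\xi$ and all
times in $[0,t]$. Since
$\|\hat G\|_-\le C\|G\|_{L^1_-}\le C\|f\|_{L^2}(\|f\|_{L^2}+\|g\|_{L^2_+})$, it follows from
\eqref{hypo} and \eqref{L2} that
\begin{equation}\label{X}
X(t)\ls d_0^2+\int_0^t\|f\|_{L^2}^2ds .
\end{equation}

Finally let $\varpi=\tau^2(1+\tau|\xi|^2)^4$ and $\mathcal F=\int\varpi\mathcal E\,d\xi\sim\tau^{7/2}[f]_4^2$.
As $\partial_t\varpi\le6\varpi/\tau$, we obtain from \eqref{tame} and \eqref{boot}
\[
\mathcal F'+C^{-1}\eps^{-2}\tau^{7/2}[g]_{4,+}^2\le C\|U\|_{L^\infty}^2\mathcal F
+\int\Big(\frac C\tau-\frac\rho C\Big)\varpi\|\hat f\|^2d\xi .
\]
We have $\rho\ge\frac12\min\{|\xi|^2,1\}$. So there is an absolute constant $C_1$ such that, for
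$\tau\ge C_1$, the last integrand is positive only where $\tau|\xi|^2\le C_1$. The integral is then at
most $C\tau^{-1/2}X$. For $\tau\le C_1$ it is at most $C\mathcal F$. Gronwall's lemma yields
\begin{equation}\label{weighted}
\tau^{7/2}[f]_4^2+\eps^{-2}\int_0^t\tau_s^{7/2}[g]_{4,+}^2ds\ls\tau^{1/2}X(t).
\end{equation}
In particular $\|f\|_{L^2}^2\ls\tau^{-3/2}X$. Inserting this in \eqref{X} and using Gronwall's lemma
again, we get $X\ls d_0^2$. This proves \eqref{u2} and the bounds on $f$ and $g$ in \eqref{u1}.

By \eqref{nsmild}, $\partial_t\|\hat u\|^2+\kappa|\xi|^2\|\hat u\|^2\le C\|\widehat{Z(u,u)}\|^2$. Hence the
same argument, with $g=0$, applies to $u$. The first bound in \eqref{u3} follows from \eqref{u1} by
the Cauchy--Schwarz inequality. The second follows by summing over dyadic time intervals.
\end{proof}

\begin{lem}\label{Lrem}
We have $[\rr]_2+\|g-\kin\|_{L^\infty}\ls d_0\eps\tau^{-2}$.
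\end{lem}

\begin{proof}
By Lemmas \ref{Lfluid}, \ref{Lunif} and \ref{Lduh}(1), $[Y(t)]_2+[S(t)Y(0)]_2\ls d_0\eps\tau^{-2}$. Since
$\|\Gamma_1\|_{L^1_-}\le C\tau^{3/2}[f]_0[g]_{0,+}\ls[g]_{4,+}$, the bounds \eqref{u2} and \eqref{u3} give
\[
\int_0^{t_*}\|\hat F\|ds\ls d_0\eps|\xi|\big(1+|\xi|\sqrt t+|\xi|^2t\big).
\]
Also $[\,|\nabla|^{-1}F]_2\ls\tau^{-1/2}[g]_{4,+}+d_0\eps\tau^{-5/2}$, and the $L^2(t_*,t)$ norm of this is
$\ls d_0\eps\tau^{-2}$. Lemma \ref{Lduh}(2),(3) now give the bound on $\rr$.

The function $h=g-\kin$ satisfies $h(0)=0$ and $\partial_th=\eps^{-2}Lh+\eps^{-1}G$, where
$G=\Gamma(f,f)-P_1\tv\cdot\nabla f$. We have
$\|G\|_{L^\infty_-}\le C[G]_{2,-}\ls d_0\tau^{-2}+\tau^{-1/2}[g]_{4,+}$. The energy estimate at fixed $x$
gives
\[
\|h(t)\|_{L^\infty}^2\ls\int_0^te^{-(t-s)/(C\eps^2)}\big(d_0^2\tau_s^{-4}+\tau_s^{-1}[g]_{4,+}^2\big)ds .
\]
The interval $[t_*,t]$ contributes $\ls d_0^2\eps^2\tau^{-4}$ by \eqref{u1}. If $t>2$, the interval
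$[0,t_*]$ contributes $\ls d_0^2e^{-t/(2C\eps^2)}\ls d_0^2\eps^2\tau^{-4}$.
\end{proof}

\subsection{Optimal convergence rate}

We treat the acoustic and incompressible parts of \eqref{fluid} separately. Note that
$[I]_4+[A]_4\ls d_0\tau^{-3/2}$. The operator $\cA$ is invertible on the range of $\Pi$, and
$\cA^{-1}\Pi\dv$ is a bounded multiplier of degree zero. By \eqref{cons},
\begin{equation}\label{IA}
\eps\partial_tI=-\Pi_0\dv\Phi,\qquad \eps\partial_tA+\cA A=-\Pi\dv\Phi .
\end{equation}
We integrate by parts in time by means of the identity
\begin{equation}\label{ibp}
\int_{t_1}^tS(t-s)(\partial_s+\mathcal L)Y\,ds=Y(t)-S(t-t_1)Y(t_1).
\end{equation}
In the next two proofs, $Y$ denotes the function to which \eqref{ibp} is applied.

\begin{lem}\label{Lac}
We have
\begin{gather}
[A]_{0,4}\ls d_0(\eps/t)^{\frac12}\tau^{-\frac54},\qquad
[A]_{3,16/7}\ls d_0(\eps/t)^{\frac18}\tau^{-\frac{23}{16}},\label{a1}\\
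[\Pi\cB(I,I)]_2\ls d_0\eps\tau^{-\frac32},\qquad
\|A-\osc\|_{L^\infty}\ls d_0\eps\tau^{-2}.\label{a2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{fluid}, $A=\osc+\Pi\cB(U,U)+\Pi\rr$.

\emph{Step 1: dispersion of $A$.} The Gagliardo--Nirenberg inequality gives
\[
\|U_0\|_{W^{2,4/3}}\le C\|U_0\|_{L^1}^{1/2}\|U_0\|_{H^4}^{1/2}\le Cd_0 .
\]
So $\osc$ obeys the first bound in \eqref{a1}, by \eqref{d1} if $t\le2$ and by \eqref{d3} if $t>2$. The
same bound holds for $\Pi\rr$ by Lemma \ref{Lrem}. Next,
\begin{equation}\label{ZL1}
\int_0^{T_1}\|Z(U,U)\|_{L^1}ds\ls d_0,\qquad
[Z(U,U)]_{3,4/3}\le C[U]_3[U]_{3,4}\ls d_0\tau^{-3}.
\end{equation}
Using \eqref{d3} on $[0,t_*]$ and \eqref{d1} on $[t_*,t]$, we obtain
\[
[\Pi\cB(U,U)]_{0,4}\ls d_0\eps^{\frac12}\tau^{-\frac94}
+d_0\int_{t_*}^t\Big(\frac{\eps\sqrt\tau}{t-s}\Big)^{\frac12}\tau^{-\frac72}ds
\ls d_0\eps^{\frac12}\tau^{-\frac94}.
\]
This proves the first bound in \eqref{a1}. The second follows from the Gagliardo--Nirenberg inequality
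$[A]_{3,16/7}\le C[A]_{0,4}^{1/4}[A]_4^{3/4}$.

\emph{Step 2: the source $Z(I,I)$.} Let $Y=\eps\cA^{-1}\Pi\dv Z(I,I)$. Then
\[
\Pi\dv Z(I,I)=(\partial_t+\mathcal L)Y-F_1,\qquad F_1=\partial_tY-\kappa_*\Delta Y,
\]
and $\partial_tY=-2\cA^{-1}\Pi\dv Z(I,\Pi_0\dv\Phi)$ by \eqref{IA}. Lemma \ref{Lunif} gives
\begin{gather*}
[Y]_4\ls d_0\eps\tau^{-3},\qquad [F_1]_2\ls\tau^{-2}[g]_{4,+}+d_0\eps\tau^{-4},\\
\|\hat Y\|\ls d_0\eps\tau^{-\frac32},\qquad \|\hat F_1\|\ls[g]_{4,+}+d_0\eps|\xi|^2\tau^{-\frac32}.
\end{gather*}
By \eqref{ibp} with $t_1=t_*$, Lemma \ref{Lduh}(3) and \eqref{u3},
\begin{equation}\label{late}
\Big[\int_{t_*}^tS(t-s)\Pi\dv Z(I,I)\,ds\Big]_2\ls d_0\eps\tau^{-3}.
\end{equation}
Taking $t_1=0$ instead, and using Lemma \ref{Lduh} with $j=0$, we get the first bound in \eqref{a2}.

\emph{Step 3: the resonant terms.} We have $Z(U,U)=Z(I,I)+Z(A,U+I)$. Since
$\frac{15}{16}=\frac7{16}+\frac12$, the Leibniz rule and H\"older's inequality give
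\[
[\dv Z(A,U+I)]_{2,16/15}\le C\tau^{-\frac12}[A]_{3,16/7}[U+I]_3
\ls d_0(\eps/t)^{\frac18}\tau^{-\frac{55}{16}}.
\]
Therefore, by \eqref{d2},
\[
\int_{t_*}^t\|S(t-s)\Pi\dv Z(A,U+I)\|_{L^\infty}ds
\ls d_0\eps\tau^{-3}\int_0^t(t-s)^{-\frac78}s^{-\frac18}ds\ls d_0\eps\tau^{-3}.
\]
By \eqref{d3} and \eqref{ZL1}, the interval $[0,t_*]$ contributes $\ls d_0\eps\tau^{-5/2}$ to
$\|\Pi\cB(U,U)\|_{L^\infty}$. Together with \eqref{late} and Lemma \ref{Lrem}, this completes the proof.
\end{proof}

Write $A=\pp E_*+\mm\cdot\chi'$, where $\mm$ is curl free. Let $q$ be the symmetric bilinear map on
$\operatorname{span}\{E_*,\chi'\}$ determined by
\[
q(A,A)=\frac a{2\sigma}(\pp^2+|\mm|^2)E_0+\frac b\sigma\,\pp\,\mm\cdot\chi' .
\]

\begin{lem}\label{Linc}
We have $[\Pi_0\cB(I,A)]_2\ls d_0\eps\tau^{-2}$ and
\begin{equation}\label{AA}
\Big[\Pi_0\cB(A,A)+\eps V(t)q(A_0,A_0)-2\int_0^{t_*}V(t-s)q(A,\Pi\dv\Phi)\,ds\Big]_2
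\ls d_0\eps\tau^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{AA2}
[\Pi_0\cB(A,A)]_2\ls d_0\min\{\eps\tau^{-3/2},\tau^{-2}\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\psi=\cA^{-1}A$. Using \eqref{u2} where $\tau|\xi|^2\le1$ and \eqref{u1} elsewhere, we find
$[\psi]_4\ls d_0\tau^{-1}$. By \eqref{IA},
\[
Z(I,A)=-\eps\partial_tZ(I,\psi)-G_1,\qquad
G_1=Z(\Pi_0\dv\Phi,\psi)+Z(I,\cA^{-1}\Pi\dv\Phi).
\]
With $Y=\eps\Pi_0\dv Z(I,\psi)$ this becomes
\[
\Pi_0\dv Z(I,A)=-(\partial_t+\mathcal L)Y+F_2,\qquad F_2=|\nabla|^2\bar\bD Y-\Pi_0\dv G_1 .
\]
We have $[Z(I,\psi)]_4\ls d_0\tau^{-5/2}$ and $\|Z(I,\psi)\|_{L^1}\ls d_0\tau^{-1}$. Also
$[G_1]_2\ls\tau^{-3/2}[g]_{4,+}$ and $\|G_1\|_{L^1}\ls[g]_{4,+}$. Hence
\[
\int_0^{t_*}\|\hat F_2\|ds\ls d_0\eps|\xi|(1+\tau|\xi|^2),\qquad
\Big(\int_{t_*}^t[\,|\nabla|^{-1}F_2]_2^2ds\Big)^{1/2}\ls d_0\eps\tau^{-3}.
\]
The first claim follows from \eqref{ibp} with $t_1=0$ and Lemma \ref{Lduh} with $j=1$.

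Since $\mm$ is curl free, $\mm\cdot\nabla\mm$ is a gradient. So \eqref{Z} gives
\[
\Pi_0\dv Z(A,A)=-a\dv(\pp\mm)E_0-b\,\mathbb P(\mm\dv\mm)\cdot\chi' .
\]
On the other hand, $2q(A,\cA A)=a\dv(\pp\mm)E_0+b(\mm\dv\mm+\pp\nabla\pp)\cdot\chi'$. Thus
$\Pi_0\dv Z(A,A)=-2\Pi_0q(A,\cA A)$. With $Y=\eps\Pi_0q(A,A)$ and $G_2=2\Pi_0q(A,\Pi\dv\Phi)$, the
second equation in \eqref{IA} turns this into
\[
\Pi_0\dv Z(A,A)=(\partial_t+\mathcal L)Y-|\nabla|^2\bar\bD Y+G_2 .
\]
Here $[Y]_4\ls d_0\eps\tau^{-3}$ and $\|\hat Y\|\ls d_0\eps\tau^{-3/2}$. In particular
$\int_0^{t_*}|\xi|^2\|\hat Y\|ds\ls d_0\eps|\xi|(1+\tau|\xi|^2)$. By Lemma \ref{Lduh}(2),(3), the term
$|\nabla|^2\bar\bD Y$ contributes $\ls d_0\eps\tau^{-2}$. Furthermore $[G_2]_2\ls\tau^{-2}[g]_{4,+}$, so
that $\int_{t_*}^t[G_2]_2ds\ls d_0\eps\tau^{-3}$. Now \eqref{ibp} with $t_1=0$ proves \eqref{AA}.

Since $\|\hat G_2\|\ls[g]_{4,+}$, Lemma \ref{Lduh} with $j=0$ bounds the two explicit terms in
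\eqref{AA} by $C(R)d_0\eps\tau^{-3/2}$. The bound $d_0\tau^{-2}$ in \eqref{AA2} comes from Lemma
\ref{Lbil}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By \eqref{nsmild} and \eqref{fluid}, $W=I-u$ solves
\[
W=W_0+\Pi_0\cB(W,I+u),\qquad W_0=\Pi_0\cB(A,A)+2\Pi_0\cB(I,A)+\Pi_0\rr .
\]
Lemmas \ref{Lrem} and \ref{Linc} give $[W_0]_2\ls d_0\eps\tau^{-3/2}$. Then Lemma \ref{Lbil} gives
$[W-W_0]_2\ls d_0\eps\tau^{-2}$. Since $\cR_\eps=W+(A-\osc)+(g-\kin)$, we conclude from Lemmas
\ref{Lrem}--\ref{Linc} that
\begin{equation}\label{key}
\|\cR_\eps-\Pi_0\cB(A,A)\|_{L^\infty}\ls d_0\eps\tau^{-2}.
\end{equation}
With \eqref{AA2} this proves \eqref{main1} on $[0,T_1]$, because $1+\eps\sqrt t\le2\sqrt\tau$ and
$\min\{1,y^{-1}\}\le2(1+y)^{-1}$.

We now close the continuity argument. As $U-u-\osc=P_0\cR_\eps$, we have
\[
\int_0^{T_1}\|U\|_{L^\infty}^2dt\le3R+3C_0R^2+C(R)(\eps d_0)^2 .
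\]
By \eqref{u1}, $\eps[f]_4+\eps\|f\|_{H^4}\le C(R)\eps d_0$. If $\eta=\eta(R)$ is small, both inequalities
in \eqref{boot} are strictly improved and the solution can be continued. They also hold for small
$T_1$. Hence the solution exists on $[0,T)$, and all the estimates above hold there. Since
$\|f\|_{H^4}\le C\tau^{3/4}[f]_4$, Theorem \ref{thm1} and Theorem \ref{thm2}(1) follow.

If $A_0=0$, then $A=\Pi\cB(I,I)+\Pi\rr+\Pi\cB(A,U+I)$. By \eqref{a2} and Lemmas \ref{Lrem} and
\ref{Lbil}, $[A]_2\ls d_0\eps\tau^{-3/2}$. Lemma \ref{Lbil} then gives
$[\cB(A,A)]_2\ls d_0\eps\tau^{-2}$, and \eqref{key} proves (2).

For (3), we have $\|\kin\|_{L^\infty}\le Cd_0e^{-t/(C\eps^2)}$. We bound $\osc$ by its $H^2$ norm if
$t\le\eps$, by \eqref{d4} if $\eps\le t\le2$, and by \eqref{d3} if $t\ge2$. This gives
\[
\|\osc\|_{L^\infty}+\|\kin\|_{L^\infty}\le C(d_0+\|U_0\|_{W^{3,1}})\frac\eps{(\eps+t)\tau},
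\]
and \eqref{main3} follows from \eqref{main1}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm3}]
Both layers are orthogonal to $E_0$. Hence $(f_\eps-u,E_0)=(\cR_\eps,E_0)$, and this scalar function
bounds both errors from below.

(1) The $E_0$ component of $V(t)q(A_0,A_0)$ is $\frac a{2\sigma}e^{\kappa_0t\Delta}e_0$. By \eqref{key}
and \eqref{AA}, it remains to estimate the $E_0$ component of the integral in \eqref{AA} for $t>2$.
By \eqref{IA},
\[
A(t)=e^{-t\cA/\eps}A_0-\eps^{-1}\int_0^te^{-(t-s)\cA/\eps}\Pi\dv\Phi\,ds .
\]
Since $\|\nabla g\|_{L^2}\le C\tau^{1/4}[g]_{4,+}$, \eqref{u3} shows that $\nabla g$ has norm
$\ls d_0\eps$ in both $L^1_tL^2$ and $L^2_tL^2$. Minkowski's inequality and \eqref{d5} give
\[
\int_0^\infty\|A\|_{L^2(B_r)}^2ds\ls d_0^2\,\eps r\qquad\text{for every ball }B_r .
\]
For $s\le t/2$ the kernel of $e^{\kappa_0(t-s)\Delta}$ is at most $Ct^{-3/2}e^{-|x-y|^2/(Ct)}$. We apply
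the Cauchy--Schwarz inequality in $(s,y)$ and sum over the balls centered at $x$ with radii
$2^k\sqrt t$, $k\ge0$. At any point $x$, the component in question is then at most
\[
Ct^{-\frac32}\Big(\int_0^\infty\!\!\int e^{-2|x-y|^2/(Ct)}\|A\|^2dy\,ds\Big)^{\frac12}
\|\nabla g\|_{L^2_tL^2}\ls d_0\,t^{-\frac32}(\eps\sqrt t)^{\frac12}\eps .
\]
This proves \eqref{asym}. As $t\to\infty$,
$(4\pi\kappa_0t)^{3/2}(e^{\kappa_0t\Delta}e_0)(0)\to\|A_0\|_{L^2}^2$. The right side of \eqref{asym} is
$\ls\eps t^{-3/2}\big(t^{-1/2}+(\eps^2t)^{1/4}\big)$, and the lower bound follows.

(2) By \eqref{Z}, $(\Pi_0\cB(A,A),E_0)=-a\int_0^te^{\kappa_0(t-s)\Delta}\dv(\pp\mm)\,ds$. The interval
$[t_*,t]$ contributes $O(\tau^{-5/2})$ in $L^\infty$ by Lemma \ref{Lduh}(3). Since
$\|\pp\mm\|_{L^1}\ls\tau^{-3/2}$, dominated convergence gives, for fixed $\eps$ and $y$,
\[
\lim_{t\to\infty}t^2(\Pi_0\cB(A,A),E_0)(t,\sqrt t\,y)=-a\nabla H(y)\cdot\mathbf j_\eps,\qquad
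\mathbf j_\eps=\int_0^\infty\!\!\int\pp\mm\,dx\,ds,
\]
where $H$ is the kernel of $e^{\kappa_0\Delta}$. In view of \eqref{key}, it suffices to show that
$\mathbf j_\eps\to\mathbf j/(2\kappa_*)$ as $\eps\to0$.

By \eqref{a1} and the embedding $W^{3,16/7}\subset W^{1,\infty}$, we have
$\int_0^\infty\|\dv Z(A,U+I)\|_{L^2}ds\ls\eps^{1/8}$. With \eqref{a2}, Lemma \ref{Lrem} and \eqref{u1}
this gives $\|A-\osc\|_{L^2}\ls\min\{\eps^{1/8},\tau^{-3/4}\}$. Both $A$ and $\osc$ are
$O(\tau^{-3/4})$ in $L^2$, so we may replace $A$ by $\osc$ in $\mathbf j_\eps$ with an error $o(1)$. For a
real acoustic field $A$, Plancherel's theorem gives
\[
\int\pp\mm\,dx=\frac12\int\omega\big(\|\Pi_+\hat A\|^2-\|\Pi_-\hat A\|^2\big)d\xi .
\]
For $\osc(s)$ the integrand is $e^{-2\kappa_*|\xi|^2s}$ times its initial value. Integration in $s$
gives $\mathbf j/(2\kappa_*)$.

(3) Let $\theta_\eps=(f_\eps,E_0)$ and $\varphi(x)=e^{-|x|^2/t}$. By \eqref{fluid} and Lemmas \ref{Lbil}
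and \ref{Lrem}, $\|\theta_\eps-e^{\kappa_0t\Delta}(f_0,E_0)\|_{L^\infty_x}\ls\tau^{-2}$. Therefore, as
$t\to\infty$ and uniformly in $\eps$,
\[
\int\big(\theta_\eps(t)-\theta_\eps(2t)\big)\varphi\,dx\longrightarrow
\Theta\big((1+4\kappa_0)^{-3/2}-(1+8\kappa_0)^{-3/2}\big)\neq0 .
\]
By \eqref{cons}, $\eps\partial_t\theta_\eps=-\dv(\Phi,E_0)$, and $\|\nabla\varphi\|_{L^1}=Ct$. So the left
side is at most $C\eps^{-1}t^2\sup_{t\le s\le2t}\|g(s)\|_{L^\infty}$ in absolute value. Since
$P_1(f_\eps-u)=g$, the claim follows. It also holds for $\cR_\eps$, because $P_1\cR_\eps=g-\kin$ and
$\|\kin\|_{L^\infty}\ls\eps t^{-3}$.

(4) Here $u=0$ and $(\osc,E_*)=\cos(\lambda|\nabla|)\varphi$, where $\lambda=\sigma t/\eps$,
$\varphi(r)=\ell^{-3}e^{-r^2/(4\ell^2)}$ and $\ell^2=1+\kappa_*t$. At $|x|=r$ this equals
\[
\frac{(r-\lambda)\varphi(r-\lambda)+(r+\lambda)\varphi(r+\lambda)}{2r}.
\]
For $t\le1$ and $r=\lambda+1$ it is at least $C^{-1}(1+\lambda)^{-1}$. By \eqref{main1},
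$\|f_\eps\|_{L^\infty}\ge C^{-1}\eps/(\eps+t)-C\eps$, which proves the claim.
\end{proof}

\section{Appendix}

The energy $w$ is continuous in $\cc\in[1,\infty]$ and satisfies $|v|-1\le w\le|v|^2/2$. Hence $M$ is
continuous in $\cc$, and $C^{-1}e^{-|v|^2/2}\le M\le Ce^{-|v|}$. Every moment of $M$ that occurs below
is therefore a continuous function on the compact interval $[1,\infty]$.

\subsection{Computation of the coefficients}\label{s51}

\begin{proof}[Proof of Lemma \ref{Lcoef}]
Since $\nabla_vw=\tv$, integration by parts gives
$\langle\tv_k\phi\rangle=\langle\partial_{v_k}\phi\rangle$. In particular
$\langle\tv_kv_l\rangle=\delta_{kl}$, and
\[
(\tv_k\chi_0,\chi_l)=b\,\delta_{kl},\qquad (\tv_k\chi_4,\chi_l)=a\,\delta_{kl},\qquad k,l=1,2,3 .
\]
Together with parity, this gives the formula for $\bA$. The positive numbers $a,b$ are continuous in
$\cc$, so (1) holds.

The function $JE_0=(\tv\cdot\omega)E_0$ is not zero. If $J(m\cdot\chi')=0$, the even function
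$(\tv\cdot\omega)(m\cdot v)$ is radial. It vanishes on the plane $v\perp\omega$, so $m=0$. Since
$\|h\|_-\ge C^{-1}\|(1+|v|)^{-1/2}h\|$, (2) follows by continuity and compactness.

For (3), write $U=\phi\sqrt M$. Squaring $\phi(v')+\phi(v_*')=\phi(v)+\phi(v_*)$ gives the classical
identity $\Gamma(U,U)=-\frac12L(\phi^2\sqrt M)$. Hence
\[
(Z_k(U,U),E)=-\tfrac12\big(\phi^2\sqrt M,P_1\tv_kE\big),\qquad E\in N_0 .
\]
Let $z=w-\langle w\rangle-1$. Then $E_0=\frac a\sigma z\sqrt M$ and
\[
\phi=\alpha+\frac a\sigma\Big(\theta+\frac\pp\gamma\Big)z+b\,m\cdot v,
\]
with $\alpha$ independent of $v$. Integration by parts gives $\langle\tv_kv_lz\rangle=0$ and
$\langle\tv_kv_lz^2\rangle=\langle z^2\rangle\delta_{kl}=\sigma^2a^{-2}\delta_{kl}$. Only the odd part of
$\phi^2$ pairs with $\tv_kE_0$, and we obtain $(Z_k,E_0)=-b(\theta+\pp/\gamma)m_k$.

Next, $P_1\tv_k\chi_l=\tv_k\chi_l-\sigma\delta_{kl}E_*$ is even, and the even part of $\phi^2$ is
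$b^2(m\cdot v)^2$ plus a radial function. Up to multiples of $\delta_{kl}$, we therefore have
\[
(Z_k,\chi_l)=-\tfrac12b^3\langle\tv_kv_l(m\cdot v)^2\rangle
=-b^3m_k\langle v_l\,m\cdot v\rangle=-b\,m_km_l .\qedhere
\]
\end{proof}

\subsection{Estimation of the collision operator}

For large $\cc$, uniform coercivity was obtained in \cite{WX,COWX} by comparison with the Newtonian
kernel. We use the same idea on the whole interval $[1,\infty]$.

\begin{proof}[Proof of Lemma \ref{Lcoll}]
Since $|\tv\times\tv_*|\le|\tv-\tv_*||\tv_*|$, formula \eqref{moller} gives
$v_M\le\frac12|\tv-\tv_*|$ in general, and $v_M\ge\frac14|\tv-\tv_*|$ for $|v_*|\le1$. Also
$|\tv-\tv_*|+|\tv+\tv_*|\ge|\tv|+|\tv_*|$. Integrating against the even function $M$, we get
$\nu\sim1+|\tv|$. In particular $v_M\le C(\nu(v)+\nu(v_*))$.

The measure $v_M\,d\omega\,dv_*dv$ is invariant under exchange of the two particles and under exchange
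of pre- and post-collisional momenta. Moreover $M(v')M(v_*')=M(v)M(v_*)$. By the Cauchy--Schwarz
inequality,
\[
|(\Gamma(f,h),\phi)|\le2\Big(\int v_M|f(v)h(v_*)|^2d\omega\,dv_*dv\Big)^{\frac12}
\Big(\int v_MM(v_*)|\phi(v)|^2d\omega\,dv_*dv\Big)^{\frac12}.
\]
The last factor is $\|\phi\|_+$, and the bound on $\Gamma$ follows.

The operator $K$ has the symmetric kernel $k_2-k_1$, where $k_1=4\pi v_M\sqrt{M(v)M(v_*)}$. Put
$d=|v-v_*|$. For $\cc<\infty$ the formula of Glassey and Strauss \cite{GS} (see \cite{WX} for the
dependence on $\cc$) reads
\[
k_2=\frac{C_*\,\cc\,\mathsf s^{3/2}}{\mathsf g\,v_0v_{*0}\int e^{-w}dv}
\Big(\frac l{\varrho^2}+\frac l{\varrho^3}+\frac1\varrho\Big)e^{\cc^2-\varrho},\qquad
l=\frac{\cc(v_0+v_{*0})}2,\quad \varrho=\frac{\cc\sqrt{\mathsf s}\,d}{2\mathsf g}\le l,
\]
with an absolute constant $C_*$. Since $\mathsf g^2=d^2-(v_0-v_{*0})^2\le d^2$, we have
$\varrho^2\ge\cc^4+\cc^2d^2/4$. Hence $\varrho\ge1$ and $\varrho-\cc^2\ge d/2-1$, and so
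\[
k_2\le C\frac{\sqrt{\mathsf s}\,(v_0+v_{*0})}{v_0v_{*0}\,d}e^{-d/2}
\le C\frac\cc{v_0}\frac{(1+d)^2}de^{-d/2}.
\]
Also $\nu(v)\le C(1+d)\nu(v_*)$ and $v_0\nu(v)/\cc\ge C^{-1}(1+|v|)$. It follows that the kernel of
$T_\cc=\nu^{-1/2}K\nu^{-1/2}$ is bounded in absolute value by
\begin{equation}\label{kernel}
C(1+|v|)^{-1}d^{-1}e^{-d/4}.
\end{equation}

As $\cc\to\infty$,
\[
\varrho-\cc^2\to\frac{d^2}8+\frac{(|v|^2-|v_*|^2)^2}{8d^2},
\]
so $k_2$ tends to a constant multiple of Grad's hard-sphere kernel. The multiple is one, because the
identity $\int k_2\sqrt{M(v_*)}\,dv_*=2\nu\sqrt M$ passes to the limit. Thus the kernel of $T_\cc$ is
continuous in $\cc\in[1,\infty]$ for $v\ne v_*$, and \eqref{kernel} holds throughout.

On $\{|v|\le n\}$ the function \eqref{kernel} is square integrable in $(v,v_*)$. The part $\{|v|>n\}$
defines an operator of norm at most $C/n$, by Young's inequality. Hence $T_\cc$ is compact and depends
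continuously on $\cc$ in operator norm. By the $H$-theorem, $T_\cc\le1$ and
$\ker(1-T_\cc)=\nu^{1/2}N_0$ has dimension five. The sixth min--max value of $T_\cc$ is therefore
smaller than one. It is continuous in $\cc$, so it stays away from one on $[1,\infty]$. Consequently
\[
-(Lf,f)\ge C^{-1}\inf_{U\in N_0}\|f-U\|_+^2\ge\mu\|P_1f\|_+^2,
\]
where the last step uses that $P_1$ is uniformly bounded for $\|\cdot\|_+$.
\end{proof}

\end{document}
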